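\documentclass[10pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[left=3cm,top=2cm,right=3cm,bottom=2cm]{geometry}

\newtheorem{theorem}{Theorem}
\newtheorem{corollary}[theorem]{Corollary}
\newtheorem{lemma}[theorem]{Lemma}
\theoremstyle{definition}
\newtheorem{definition}[theorem]{Definition}

\newcommand{\F}{\mathbb{F}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\OO}{\mathcal{O}}
\newcommand{\K}{\mathcal{K}}
\newcommand{\II}{I_e}
\newcommand{\B}{\mathcal{B}_n}
\newcommand{\BO}{\mathcal{B}_n^{\mathcal{O}}}
\newcommand{\Basis}{\mathcal{C}_n}
\newcommand{\JM}{\mathcal{L}}
\newcommand{\Si}{\mathfrak{S}}
\newcommand{\OnePar}{\mathrm{Par}^1_{l,n}}
\newcommand{\std}{\mathrm{Std}}
\newcommand{\res}{\operatorname{res}}
\newcommand{\bi}{\boldsymbol{i}}
\newcommand{\ba}{\boldsymbol{a}}
\newcommand{\bc}{\boldsymbol{c}}
\newcommand{\bw}{\boldsymbol{w}}
\newcommand{\blambda}{{\boldsymbol\lambda}}
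\newcommand{\bmu}{{\boldsymbol\mu}}
\newcommand{\bnu}{{\boldsymbol\nu}}
\newcommand{\Bs}{\mathfrak{s}}
\newcommand{\bT}{\mathfrak{t}}
\newcommand{\Bu}{\mathfrak{u}}
\newcommand{\Bv}{\mathfrak{v}}
\newcommand{\Bg}{\mathfrak{g}}

\begin{document}
\title{A short proof of graded cellularity and the Jucys--Murphy property
for generalized blob algebras}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We give a short proof of the theorem of Lobos and Ryom-Hansen on the graded cellular
basis and the Jucys--Murphy elements of the generalized blob algebra $\B$. Spanning comes
from a greedy choice of a nonzero idempotent in an arbitrary quotient algebra. Linear
independence, cellularity for the dominance order and the Jucys--Murphy property all come
from evaluating polynomials at points indexed by standard tableaux.
\end{abstract}

\section{Introduction}
The generalized blob algebra $\B$ of Martin and Woodcock \cite{MW} is a level $l$ analogue
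of the Temperley--Lieb algebra. It arose as a quotient of a cyclotomic Hecke algebra.
Through the isomorphism of Brundan--Kleshchev \cite{BK} and Rouquier \cite{R}, it is also a
quotient of a KLR-algebra, and so it is $\Z$-graded. As in \cite{LRH}, we take the graded
presentation as the definition.

\medskip
The main result of Lobos and Ryom-Hansen in \cite{LRH} says that the elements
\[
 m_{\Bs\bT}=\psi_{d(\Bs)}^{\ast}\,e(\bi^{\blambda})\,\psi_{d(\bT)},
\]
where $\Bs$ and $\bT$ are standard tableaux of a one-column multipartition $\blambda$, form
a graded cellular basis $\Basis$ of $\B$. The order is the dominance order of the zero
weighting, and the Jucys--Murphy elements act triangularly on $\Basis$. The level two case
goes back to Plaza and Ryom-Hansen \cite{PRH}. We reprove the result of \cite{LRH} in full,
as Theorems \ref{cellular} and \ref{JMthm} below.

\medskip
In \cite{LRH}, spanning is obtained by rewriting idempotents and dots in several nested
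inductions, followed by a classification of Garnir tableaux. Linear independence is
obtained by passing to the Hecke algebra, lifting the idempotents as in \cite{HM}, and
expanding in a seminormal basis. A second pass then replaces a lexicographic order by the
dominance order.

Two other approaches are available, and both cover more algebras than ours. Bowman
\cite{Bo} constructs cellular bases for all weightings by means of Webster's diagrammatic
Cherednik algebras, and treats $\B$ as a quotient; Mathas and Tubbenhauer \cite{MT} have
simplified the construction of such bases. Bowman, Cox, Hazi and Michailidis
\cite[Section 1]{BCHM} stay inside the KLR-algebra and obtain a tableau basis, over $\Z$,
for a family of quotients that includes $\B$. They work with arbitrary configurations of
boxes, with operators on these configurations that model the dots, and with Garnir belts.
After \cite{LRH}, theirs is the work closest to this paper.

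\medskip
Our proof makes two simplifications. First, we never rewrite an idempotent in terms of
other idempotents. We take any nonzero quotient algebra and ask only which $e(\bi)$ vanish
in it. Running through the nodes row by row, we keep a node whenever the resulting residue
sequence still extends to a nonzero idempotent. A single induction shows both that the
kept nodes form a multipartition and that the idempotents needed for straightening vanish.
Spanning follows, with no induction on $n$ and no order on multipartitions.

Second, we deform the relation $y_1e(\bi)=0$, and nothing else. Evaluation of polynomials
then gives a matrix representation $\pi_{\blambda}$ for each $\blambda$, in which the
$m_{\Bs\bT}$ of shape $\blambda$ are independent matrices of rank one. The cell ideals are
intersections of kernels of the $\pi_{\blambda}$, so the dominance order appears directly.

We quote only three textbook facts on the symmetric group, and the fact that the usual
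operators on polynomials satisfy the KLR relations. We use no basis theorem or dimension
formula for KLR-algebras or Hecke algebras.

\medskip
Several ingredients are borrowed. Lemma \ref{dominance} is in \cite{LRH}, as is the device
of moving a dot up its column. Lemma \ref{rules} is a weak form of the categorified Serre
relations of \cite{KL}, and related identities appear in \cite[Section 3]{LRH}. Extremal
words are a familiar tool for KLR-algebras; see Kleshchev--Ram \cite{KR} and, for cellular
structures, Kleshchev--Loubert \cite{KLo}. Comparing a $\psi$-basis triangularly with a
seminormal form of a deformed algebra is the method of Hu--Mathas \cite{HM2} and
Evseev--Mathas \cite{EM}, and the $\pi_{\blambda}$ are seminormal forms of a very simple
kind. The main new step is the greedy argument of Section 4.

\medskip
The paper is laid out as follows. In Section 2 we number the nodes and recall the
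combinatorics of tableaux. In Section 3 we define $\B$ and its deformation, and give three
rules for the vanishing of idempotents. Section 4 shows that $\Basis$ spans, and Section 5
that it is linearly independent. Section 6 contains the two main Theorems.

\section{Combinatorics of nodes and tableaux}
Fix integers $l,n\geq 2$ and $e>2l$, and put $\II=\Z/e\Z$. Two residues $i,j\in\II$ are
\emph{distant} if $i-j\notin\{0,1,-1\}$. We fix a multicharge
$\kappa=(\kappa_1,\dots,\kappa_l)$ that is \emph{strongly adjacency-free}: the $\kappa_m$
are pairwise distant, $\kappa_1\neq\kappa_l+2$ in $\II$, and their representatives satisfy
$0\leq\kappa_1<\dots<\kappa_l<e$. (In \cite{LRH} there is a further condition on integer
lifts of the $\kappa_m$. It has no effect on $\B$ and we do not need it.)

We identify the node in row $r$ and column $1$ of component $m$ with the positive integer
$p=(r-1)l+m$. Thus $1,\dots,l$ form the first row, and $p-l$ lies directly above $p$. The
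\emph{residue} of a node is given by
\[
 \res\big((r-1)l+m\big)=\kappa_m+1-r\in\II \qquad (1\leq m\leq l).
\]
We use this formula for all $r\in\Z$, so that $\res(p+l)=\res(p)-1$ for every $p\in\Z$.

\begin{lemma}\label{window}
If $p<p'<p+l$, then $\res(p)$ and $\res(p')$ are distant. In particular, any $l+1$
consecutive integers have distinct residues.
\end{lemma}
\begin{proof}
If $p$ and $p'$ are in the same row, this holds because the $\kappa_m$ are pairwise
distant. Otherwise $\res(p)-\res(p')=\kappa_a-\kappa_b+1$ with $a>b$. Our assumptions give
$2\leq\kappa_a-\kappa_b\leq\kappa_l-\kappa_1\leq e-3$, so this difference lies between $3$
and $e-2$.
\end{proof}

A \emph{one-column multipartition} of $n$ is now a set $\blambda$ of $n$ positive integers
such that $p-l\in\blambda$ whenever $p\in\blambda$ and $p>l$. We write $\OnePar$ for the
set of these. A \emph{$\blambda$-tableau} is a bijection
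$\bT:\{1,\dots,n\}\to\blambda$, which we view as the list $(\bT(1),\dots,\bT(n))$. An
\emph{inversion} of $\bT$ is a pair of nodes $p<p'$ with $p'$ listed before $p$. The
tableau is \emph{standard} if no pair $p-l<p$ is an inversion, and $\std(\blambda)$ is the
set of standard $\blambda$-tableaux. The increasing list is denoted by $\bT^{\blambda}$. We
put
\[
 \bi^{\bT}=\big(\res(\bT(1)),\dots,\res(\bT(n))\big),\qquad
 \bi^{\blambda}=\bi^{\bT^{\blambda}}.
\]
For example, let $e=7$ and $\kappa=(0,2,4)$. Then $((1^3),(1),(1^2))$ is the set
$\blambda=\{1,2,3,4,6,7\}$, we have $\bi^{\blambda}=(0,2,4,6,3,5)$, and $(3,1,6,4,2,7)$ is
a standard $\blambda$-tableau.

For sets of nodes $X$ and $Y$ of the same size, we write $X\unlhd Y$ if
$|X\cap[1,p]|\leq|Y\cap[1,p]|$ for all $p$. For tableaux, we write $\Bs\unlhd\bT$ if
$\{\Bs(1),\dots,\Bs(k)\}\unlhd\{\bT(1),\dots,\bT(k)\}$ for all $k$. These are the dominance
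orders $\unlhd_0$ of \cite{LRH}, written in our numbering.

The symmetric group $\Si_n$ acts on tableaux by $\bT w=\bT\circ w$. It acts on $\II^n$ by
permuting places, so $\bi^{\bT s_r}=s_r\bi^{\bT}$ for $s_r=(r,r+1)$. Define
$d(\bT)\in\Si_n$ by $\bT=\bT^{\blambda}d(\bT)$. We need the following standard facts, in
which $\Bu$ and $\bT$ are $\blambda$-tableaux; see
\cite[Sections 2.1, 2.2, 3.1 and 3.3]{BB}.
\begin{itemize}
\item[(S1)] Every inversion of $\Bu$ is an inversion of $\bT$ if and only if some reduced
expression for $d(\bT)$ begins with a reduced expression for $d(\Bu)$.
\item[(S2)] If $d(\Bu)$ is the product of a subexpression of a reduced expression for
$d(\bT)$, then $\Bu\unrhd\bT$.
\item[(S3)] Any two reduced expressions for the same permutation are related by braid
moves (including commutations). Any non-reduced expression is related by braid moves to
one with two equal adjacent factors.
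\end{itemize}

\begin{lemma}\label{dominance}
Let $\blambda,\bmu\in\OnePar$, and let $\bT\in\std(\blambda)$ satisfy
$\bi^{\bT}=\bi^{\bmu}$. Then $\blambda\unrhd\bmu$. If $\blambda=\bmu$, then
$\bT=\bT^{\blambda}$.
\end{lemma}
\begin{proof}
Both claims follow once we know that $\bT(k)\leq\bT^{\bmu}(k)$ for all $k$, which we prove
by induction. As $\bT$ is standard, either $\bT(k)-l\leq0$, or
$\bT(k)-l=\bT(h)\leq\bT^{\bmu}(h)$ for some $h<k$. In both cases $\bT(k)<\bT^{\bmu}(k)+l$.
Since $\bT(k)$ and $\bT^{\bmu}(k)$ have the same residue, Lemma \ref{window} gives
$\bT(k)\leq\bT^{\bmu}(k)$.
\end{proof}

\section{Generalized blob algebras and a deformation}
Let $\OO=\Z[z_1,\dots,z_l]$ be a polynomial ring, with field of fractions $\K$. We define
$z_p$ for all nodes $p$ by $z_{p+l}=z_p$. For $i,j\in\II$ put
\[
 Q_{ij}(X,Y)=\begin{cases}
 0&\text{if } j=i,\\ X-Y&\text{if } j=i-1,\\ Y-X&\text{if } j=i+1,\\ 1&\text{otherwise,}
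 \end{cases}
\]
and let $\varepsilon_{ij}\in\{0,1,-1\}$ be the coefficient of $X$ in $Q_{ij}$.

\begin{definition}\label{defblob}
Let $\BO$ be the unital $\OO$-algebra with generators $\psi_1,\dots,\psi_{n-1}$,
$y_1,\dots,y_n$ and $e(\bi)$, for $\bi\in\II^n$, and the following relations. The $e(\bi)$
are orthogonal idempotents with sum $1$, the $y_k$ commute with each other and with the
$e(\bi)$, and
\begin{gather}
 \psi_re(\bi)=e(s_r\bi)\psi_r,\qquad \psi_ry_k=y_k\psi_r\ \ (k\neq r,r+1),\qquad
 \psi_r\psi_k=\psi_k\psi_r\ \ (|r-k|>1),\label{comm}\\
 (y_r\psi_r-\psi_ry_{r+1})e(\bi)=(\psi_ry_r-y_{r+1}\psi_r)e(\bi)
 =\delta_{i_r,i_{r+1}}e(\bi),\label{dot}\\
 \psi_r^2e(\bi)=Q_{i_ri_{r+1}}(y_r,y_{r+1})e(\bi),\label{quad}\\
 (\psi_r\psi_{r+1}\psi_r-\psi_{r+1}\psi_r\psi_{r+1})e(\bi)
 =\delta_{i_r,i_{r+2}}\,\varepsilon_{i_ri_{r+1}}e(\bi),\label{braid}\\
 e(\bi)=0\ \text{ if } i_1\notin\{\kappa_1,\dots,\kappa_l\}\text{ or } i_2=i_1+1,\qquad
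 y_1e(\bi)=z_me(\bi)\ \text{ if } i_1=\kappa_m.\label{blob}
\end{gather}
The \emph{generalized blob algebra} over a field $\F$ is $\B=\F\otimes_{\OO}\BO$, where
every $z_m$ acts on $\F$ as zero.
\end{definition}

Setting $z_m=0$ in these relations gives exactly the presentation of $\B$ in \cite{LRH}.
Both algebras have an anti-involution $\ast$ that fixes the generators. They are graded by
$\deg e(\bi)=0$ and $\deg y_k=\deg z_m=2$, with $\psi_re(\bi)$ in degree $-2$, $1$ or $0$
according as $i_r$ and $i_{r+1}$ are equal, differ by $\pm1$, or are distant. The map
$\ast$ preserves degrees.

\medskip
Let $A$ be a nonzero quotient algebra of $\BO$. We call a word in the alphabet $\II$
\emph{alive} if it is an initial segment of some $\bi\in\II^n$ with $e(\bi)\neq0$ in $A$.
The empty word is alive, initial segments of alive words are alive, and an alive word of
length less than $n$ has an alive extension by one letter. We write concatenation of words
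as juxtaposition.

\begin{lemma}\label{rules}
Let $j\in\II$ and $i\in\{j,j+1\}$, and let $\ba$ be a word.
\begin{itemize}
\item[a)] Interchanging two adjacent distant letters of an alive word gives an alive word.
\item[b)] The word $(j,i)$ is not alive.
\item[c)] If $\ba\,(j+1,j,i)$ is alive, then $\ba\,j$ or $\ba\,(j+1,j+1)$ is alive.
\end{itemize}
\end{lemma}
\begin{proof}
If $i_r$ and $i_{r+1}$ are distant, then $e(\bi)=\psi_re(s_r\bi)\psi_r$ by \eqref{quad}.
This gives a).

For the other parts we use the following observation in $A$:
\begin{equation}\label{nil}
 \text{if $i_r=i_{r+1}$ and $y_re(\bi)=xe(\bi)$ for some $x$ commuting with $\psi_r$,
 then $e(\bi)=0$.}
\end{equation}
Indeed, here $\psi_r$ commutes with $e(\bi)$, and
$e(\bi)=(y_r\psi_r-\psi_ry_{r+1})e(\bi)$. Multiplying this equation on the left by $\psi_r$
and using $\psi_r^2e(\bi)=0$, we get $\psi_re(\bi)=x\psi_r^2e(\bi)=0$. The same equation
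now gives $e(\bi)=0$.

Part b) follows from \eqref{blob}, together with \eqref{nil} for $r=1$ and $x=z_m$ in the
case $i=j=\kappa_m$.

For c), suppose that neither $\ba\,j$ nor $\ba\,(j+1,j+1)$ is alive. Let $\bi$ begin with
$\ba\,(j+1,j,i)$, these three letters being in places $r,r+1,r+2$. Then
$\psi_re(\bi)=e(s_r\bi)\psi_r=0$. If $i=j+1$, then likewise $\psi_{r+1}e(\bi)=0$, and
\eqref{braid} gives $e(\bi)=0$. If $i=j$, then \eqref{quad} gives
$y_{r+1}e(\bi)=y_re(\bi)$. Since $y_r$ commutes with $\psi_{r+1}$, we get $e(\bi)=0$ from
\eqref{nil}, applied at place $r+1$.
\end{proof}

\section{The spanning set $\Basis$}
For each $w\in\Si_n$, fix any reduced expression $w=s_{r_1}\cdots s_{r_N}$ and put
$\psi_w=\psi_{r_1}\cdots\psi_{r_N}$. Write $e_{\blambda}=e(\bi^{\blambda})$. In $\BO$, and
also in $\B$, we define
\[
 m_{\Bs\bT}=\psi_{d(\Bs)}^{\ast}\,e_{\blambda}\,\psi_{d(\bT)},\qquad
 \Basis=\{m_{\Bs\bT}\mid\blambda\in\OnePar,\ \Bs,\bT\in\std(\blambda)\}.
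\]

Let $A$ still be a nonzero quotient of $\BO$. We run through the nodes $p=1,2,3,\dots$ and
build alive words $\bw_1,\bw_2,\dots$, beginning with the empty word $\bw_1$. If
$\bw_p\res(p)$ is alive, we \emph{keep} $p$ and put $\bw_{p+1}=\bw_p\res(p)$. Otherwise we
put $\bw_{p+1}=\bw_p$. Let $\blambda$ be the set of kept nodes, so that $\bw_p$ lists the
residues of the nodes of $\blambda$ smaller than $p$. Every residue occurs for infinitely
many $p$, so exactly $n$ nodes are kept.

The next Lemma is the key step of the paper.

\begin{lemma}\label{greedy}
We have $\blambda\in\OnePar$, and $e_{\blambda}\neq0$ in $A$. Moreover, for every $p>l$ the
word $\bw_{p-l}\res(p)$ is not alive.
\end{lemma}
\begin{proof}
Call a node $p$ \emph{supported} if $p\leq l$ or $p-l\in\blambda$. We prove the following
for all $p\geq1$.
\begin{itemize}
\item[$(H_p)$] If $\bw_p\,i$ is alive, then $i=\res(p')$ for some supported $p'$ with
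$p\leq p'<p+l$.
\end{itemize}
By Lemma \ref{window}, $(H_p)$ implies that $p$ is supported if it is kept, and that
neither $\bw_p\res(p+l)$ nor $\bw_p\res(p-1)$ is alive. Since $\bi^{\blambda}$ is alive by
construction, these statements prove the Lemma.

The statement $(H_1)$ holds by \eqref{blob}. Assume $(H_1),\dots,(H_p)$, put $j=\res(p)$,
and let $\bw_{p+1}\,i$ be alive. If $p\notin\blambda$, then $\bw_p\,i$ is alive and
$i\neq j$. By Lemma \ref{rules} a), the same is true if $p\in\blambda$ and $i$ is distant
from $j$. In these cases $(H_p)$ supplies a node $p'\neq p$, as required. If
$p\in\blambda$ and $i=j-1$, we take $p'=p+l$.

It remains to rule out the case where $p\in\blambda$ and $i\in\{j,j+1\}$. Here
$\bw_p\,(j,i)$ is alive. The residues of the nodes strictly between $p-l$ and $p$ are
distant from both $j=\res(p)$ and $j+1=\res(p-l)$, so we may move the last two letters to
the left past them. If $p\leq l$, this shows that $(j,i)$ is alive, contrary to Lemma
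\ref{rules} b). If $p>l$, then $p-l\in\blambda$ by $(H_p)$, and it shows that
$\bw_{p-l}\,(j+1,j,i)$ is alive. By Lemma \ref{rules} c), one of the words
\[
 \bw_{p-l}\,j=\bw_{p-l}\res(p),\qquad \bw_{p-l}\,(j+1,j+1)=\bw_{p-l+1}\res(p-l)
\]
is then alive. The first is excluded by $(H_{p-l})$ and the second by $(H_{p-l+1})$.
\end{proof}

\begin{lemma}\label{leftideal}
For this $\blambda$, the left ideal $Ae_{\blambda}$ is spanned over $\OO$ by the elements
$\psi_{d(\Bs)}^{\ast}e_{\blambda}$ with $\Bs\in\std(\blambda)$.
\end{lemma}
\begin{proof}
We first show by induction on $k$ that $y_ke_{\blambda}=z_pe_{\blambda}$ in $A$, where
$p=\bT^{\blambda}(k)$. Put $h=0$ if $p\leq l$, and otherwise define $h$ by
$\bT^{\blambda}(h)=p-l$. The possibly empty product $\phi=\psi_{h+1}\cdots\psi_{k-1}$ moves
the $k$th letter of $\bi^{\blambda}$ to place $h+1$, passing only letters distant from it.
Hence
\[
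 \phi^{\ast}\phi\,e_{\blambda}=e_{\blambda},\qquad
 y_{h+1}\phi\,e_{\blambda}=\phi\,y_ke_{\blambda}.
\]
If $p\leq l$, then \eqref{blob} gives
$y_ke_{\blambda}=\phi^{\ast}y_1\phi\,e_{\blambda}=z_pe_{\blambda}$. If $p>l$, then
$\psi_h\phi\,e_{\blambda}=e(\bi)\psi_h\phi$ for a sequence $\bi$ beginning with
$\bw_{p-l}\res(p)$. This is zero by Lemma \ref{greedy}, and so \eqref{quad} gives
\[
 0=\phi^{\ast}\psi_h^2\phi\,e_{\blambda}=\phi^{\ast}(y_h-y_{h+1})\phi\,e_{\blambda}
 =(y_h-y_k)e_{\blambda}.
\]
Since $z_{p-l}=z_p$, the induction is complete.

Let $F_N$ be the $\OO$-span of all products $\psi_{r_M}\cdots\psi_{r_1}e_{\blambda}$ with
$0\leq M\leq N$, so that $F_{-1}=0$. By \eqref{comm}, \eqref{dot} and the previous
paragraph, $F_N$ is stable under left multiplication by the $e(\bi)$ and the $y_k$. Hence
$Ae_{\blambda}=\bigcup_NF_N$. It suffices to show that, modulo $F_{N-1}$, each product
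$x=\psi_{r_N}\cdots\psi_{r_1}e_{\blambda}$ is either zero or one of the stated elements.

By \eqref{comm} and \eqref{braid}, braid moves do not change $x$ modulo $F_{N-1}$. By
\eqref{quad}, we have $x\in F_{N-1}$ if two adjacent indices are equal. In view of (S3), we
may therefore assume that $s_{r_1}\cdots s_{r_N}$ is a reduced expression for $d(\Bs)$, for
some $\blambda$-tableau $\Bs$, and we may replace it by any other one. This settles the
case where $\Bs$ is standard.

Otherwise $\Bs$ has an inversion $p-l<p$. The nodes of $\blambda\cap[p-l,p]$ occupy
consecutive places in $\bT^{\blambda}$. Rearrange them into the order in which $\Bs$ lists
them, and call the resulting tableau $\Bg$. Every inversion of $\Bg$ is an inversion of
$\Bs$, so by (S1) we may assume that $d(\Bg)=s_{r_1}\cdots s_{r_M}$ for some $M\leq N$.
Then
\[
 x=\psi_{r_N}\cdots\psi_{r_{M+1}}\,e(\bi^{\Bg})\,\psi_{r_M}\cdots\psi_{r_1}.
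\]
The sequence $\bi^{\Bg}$ begins with $\bw_{p-l}\,\bc\,\res(p)$, where $\bc$ consists of
residues of nodes strictly between $p-l$ and $p$. These are distant from $\res(p)$. Lemmas
\ref{rules} a) and \ref{greedy} now give $e(\bi^{\Bg})=0$, and so $x=0$.
\end{proof}

\begin{corollary}\label{span}
The set $\Basis$ spans $\BO$ over $\OO$.
\end{corollary}
\begin{proof}
Let $S$ be the span of $\Basis$, and let $J$ be the sum of all two-sided ideals of $\BO$
contained in $S$. Since $m_{\Bs\bT}^{\ast}=m_{\bT\Bs}$, we have $S^{\ast}=S$ and
$J^{\ast}=J$. Suppose that $A=\BO/J$ is nonzero, and let $\blambda$ be constructed from $A$
as above. Let $V\subseteq\BO$ be the span of the $\psi_{d(\Bs)}^{\ast}e_{\blambda}$ with
$\Bs\in\std(\blambda)$. Lemma \ref{leftideal} says that $\BO e_{\blambda}\subseteq V+J$,
and applying $\ast$ gives $e_{\blambda}\BO\subseteq V^{\ast}+J$. Therefore
\[
 \BO e_{\blambda}\BO\subseteq VV^{\ast}+J\subseteq S.
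\]
It follows that $e_{\blambda}\in J$, which contradicts Lemma \ref{greedy}. Hence
$J=S=\BO$.
\end{proof}

\section{Linear independence of $\Basis$}
We recall the polynomial representation of the KLR-algebra; see \cite[Section 2.3]{KL} and
\cite[Section 3.2]{R}. Let $\mathcal P$ be the space of tuples
$f=(f_{\bi})_{\bi\in\II^n}$ of polynomials in $\K[y_1,\dots,y_n]$, and let $\Si_n$ act on
polynomials by permuting the variables. Let $e(\bi)$ act on $\mathcal P$ as the projection
onto the $\bi$th component, let $y_k$ act by multiplication, and put
\begin{equation}\label{poly}
 (\psi_rf)_{\bi}=\begin{cases}
 (f_{\bi}-s_rf_{\bi})/(y_r-y_{r+1})&\text{if } i_{r+1}=i_r,\\
 (y_r-y_{r+1})\,s_r(f_{s_r\bi})&\text{if } i_{r+1}=i_r-1,\\
 s_r(f_{s_r\bi})&\text{otherwise.}
 \end{cases}
\end{equation}
These operators satisfy all the relations of Definition \ref{defblob} other than
\eqref{blob}. (Our $\psi_r$ is $-\tau_r$ in the notation of \cite{R}.) This is a direct
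computation with divided differences, and it is all that we use about $\mathcal P$.

\begin{lemma}\label{matrices}
For each $\blambda\in\OnePar$ there is an $\OO$-algebra homomorphism $\pi_{\blambda}$ from
$\BO$ to the algebra of $\std(\blambda)\times\std(\blambda)$ matrices over $\K$, with the
following properties.
\begin{itemize}
\item[a)] The matrices $\pi_{\blambda}(e(\bi))$ and $\pi_{\blambda}(y_k)$ are diagonal,
with $(\bT,\bT)$-entries $\delta_{\bi,\bi^{\bT}}$ and $z_{\bT(k)}$, respectively.
\item[b)] For $\Bu\neq\bT$, the $(\bT,\Bu)$-entry of $\pi_{\blambda}(\psi_r)$ is nonzero if
and only if $\Bu=\bT s_r$.
\end{itemize}
\end{lemma}
\begin{proof}
For $f\in\mathcal P$ and $\bT\in\std(\blambda)$, put
$f(\bT)=f_{\bi^{\bT}}(z_{\bT(1)},\dots,z_{\bT(n)})$. A standard tableau is determined by
the sequence of components of its nodes, so the points of evaluation are distinct. By
interpolation, the map $\mathcal P\to\K^{\std(\blambda)}$ given by
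$f\mapsto(f(\bT))_{\bT}$ is onto. The operators $e(\bi)$ and $y_k$ descend along this map
to the matrices in a).

Now fix $\bT$ and $r$, and put $c=z_{\bT(r)}-z_{\bT(r+1)}$. If $\bT(r)$ and $\bT(r+1)$ lie
in different components, then $\bT s_r$ is standard and $c\neq0$. In the three cases of
\eqref{poly}, the value $(\psi_rf)(\bT)$ is
\[
 c^{-1}\big(f(\bT)-f(\bT s_r)\big),\qquad c\,f(\bT s_r),\qquad f(\bT s_r).
\]
If they lie in the same component, then $\bT(r+1)=\bT(r)+l$ and $\bT s_r$ is not standard.
We are then in the second case of \eqref{poly} with $c=0$, so $(\psi_rf)(\bT)=0$. Thus
$\psi_r$ descends to a matrix satisfying b).

Finally, a standard tableau has $\bT(1)=m$ for some $m\leq l$, and either $\bT(2)\leq l$ or
$\bT(2)=m+l$. So its first residue is $\kappa_m$ and its second residue is not
$\kappa_m+1$. Together with a), this verifies \eqref{blob}.
\end{proof}

\begin{lemma}\label{rankone}
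Let $\blambda,\bmu\in\OnePar$.
\begin{itemize}
\item[a)] If $\Bs,\bT\in\std(\bmu)$, then $\pi_{\blambda}(m_{\Bs\bT})=0$ unless
$\blambda\unrhd\bmu$.
\item[b)] There are column vectors $\xi_{\bT}$ and row vectors $\eta_{\bT}$, for
$\bT\in\std(\blambda)$, such that $\pi_{\blambda}(m_{\Bs\bT})=\xi_{\Bs}\eta_{\bT}$ for all
$\Bs,\bT\in\std(\blambda)$. The $\Bu$-coordinates of $\xi_{\bT}$ and $\eta_{\bT}$ are zero
unless $\Bu\unrhd\bT$, and they are nonzero for $\Bu=\bT$.
\end{itemize}
In particular, the $\xi_{\bT}$ and the $\eta_{\bT}$ are bases, and the matrices
$\xi_{\Bs}\eta_{\bT}$ are linearly independent over $\K$.
\end{lemma}
\begin{proof}
By Lemmas \ref{dominance} and \ref{matrices} a), we have $\pi_{\blambda}(e_{\bmu})=0$ unless
$\blambda\unrhd\bmu$, which proves a). The same Lemmas show that
$\pi_{\blambda}(e_{\blambda})$ is the matrix unit at $(\bT^{\blambda},\bT^{\blambda})$. So
we take $\xi_{\bT}$ to be the $\bT^{\blambda}$-column of
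$\pi_{\blambda}(\psi_{d(\bT)}^{\ast})$, and $\eta_{\bT}$ to be the $\bT^{\blambda}$-row of
$\pi_{\blambda}(\psi_{d(\bT)})$.

Let $s_{r_1}\cdots s_{r_N}$ be the chosen reduced expression for $d(\bT)$. Multiplying out
the matrices, we find that the $\Bu$-coordinate of $\eta_{\bT}$ is a sum over the sequences
\[
 \bT^{\blambda}=\Bu_0,\Bu_1,\dots,\Bu_N=\Bu,\qquad
 \Bu_k\in\{\Bu_{k-1},\Bu_{k-1}s_{r_k}\},
\]
of standard tableaux. By (S2) there is no such sequence unless $\Bu\unrhd\bT$. For
$\Bu=\bT$, the only candidate is $\Bu_k=\bT^{\blambda}s_{r_1}\cdots s_{r_k}$, because the
expression is reduced. These tableaux are standard by (S1), and the sequence contributes a
nonzero term by Lemma \ref{matrices} b). Since that condition is symmetric in $\bT$ and
$\Bu$, the same argument applies to $\xi_{\bT}$.
\end{proof}

\begin{theorem}\label{basis}
The set $\Basis$ is an $\OO$-basis of $\BO$, and hence an $\F$-basis of $\B$.
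\end{theorem}
\begin{proof}
Let $b=\sum c_{\Bs\bT}m_{\Bs\bT}$, where the $c_{\Bs\bT}\in\OO$ are not all zero. We claim
that
\begin{equation}\label{minimal}
 \text{$\pi_{\blambda}(b)\neq0$ if $\blambda$ is minimal among the shapes that have a
 nonzero coefficient.}
\end{equation}
Indeed, by Lemma \ref{rankone}, $\pi_{\blambda}$ kills the terms of all other shapes and
maps the $m_{\Bs\bT}$ of shape $\blambda$ to independent matrices. So $\Basis$ is linearly
independent, and it spans by Corollary \ref{span}.
\end{proof}

\section{Cellularity and JM-elements}
For $U\subseteq\OnePar$, let $\BO(U)$ be the span of the $m_{\Bs\bT}$ whose shape lies in
$U$. We write $\BO(\unrhd\blambda)$ and $\BO(\rhd\blambda)$ when $U$ consists of all
$\bmu\unrhd\blambda$ or all $\bmu\rhd\blambda$, and we use the same notation in $\B$.

\begin{lemma}\label{ideals}
If $U$ is closed upwards under $\unlhd$, then
$\BO(U)=\bigcap_{\bnu\notin U}\ker\pi_{\bnu}$. In particular, $\BO(U)$ is a two-sided
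ideal.
\end{lemma}
\begin{proof}
The inclusion $\subseteq$ is Lemma \ref{rankone} a). If $b\notin\BO(U)$, then some shape
outside $U$ occurs in the expansion of $b$. The complement of $U$ is closed downwards, so
some minimal shape $\bnu$ occurring in $b$ lies outside $U$. Then $\pi_{\bnu}(b)\neq0$ by
\eqref{minimal}.
\end{proof}

We come to the main results. The three conditions in the next Theorem are the definition
of a graded cellular basis, due to Graham--Lehrer \cite{GL} and Hu--Mathas \cite{HM}.

\begin{theorem}[Lobos and Ryom-Hansen]\label{cellular}
The basis $\Basis$ of $\B$ is graded cellular with respect to $(\OnePar,\unlhd)$. That is,
the following hold for $\blambda\in\OnePar$ and $\Bs,\bT\in\std(\blambda)$.
\begin{itemize}
\item[i)] The anti-involution $\ast$ maps $m_{\Bs\bT}$ to $m_{\bT\Bs}$.
\item[ii)] For each $a\in\B$ there are scalars $r_{\Bu\Bs a}$, independent of $\bT$, such
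that
\[
 a\,m_{\Bs\bT}\equiv\sum_{\Bu\in\std(\blambda)}r_{\Bu\Bs a}\,m_{\Bu\bT}
 \mod \B(\rhd\blambda).
\]
\item[iii)] The element $m_{\Bs\bT}$ is homogeneous of degree $\deg\Bs+\deg\bT$, where
$\deg\bT=\deg(e_{\blambda}\psi_{d(\bT)})$.
\end{itemize}
\end{theorem}
\begin{proof}
Conditions i) and iii) follow from
$m_{\Bs\bT}=(e_{\blambda}\psi_{d(\Bs)})^{\ast}(e_{\blambda}\psi_{d(\bT)})$. It is enough to
prove ii) in $\BO$. Since $\BO(\unrhd\blambda)$ is an ideal, there are
$c_{\Bu\Bv}\in\OO$ with
\[
 a\,m_{\Bs\bT}\equiv\sum_{\Bu,\Bv\in\std(\blambda)}c_{\Bu\Bv}\,m_{\Bu\Bv}
 \mod \BO(\rhd\blambda).
\]
Applying $\pi_{\blambda}$ gives
$(\pi_{\blambda}(a)\xi_{\Bs})\,\eta_{\bT}=\sum c_{\Bu\Bv}\,\xi_{\Bu}\eta_{\Bv}$. By Lemma
\ref{rankone}, we have $c_{\Bu\Bv}=0$ for $\Bv\neq\bT$, and the scalars
$r_{\Bu\Bs a}=c_{\Bu\bT}\in\OO$ are determined by
\begin{equation}\label{structure}
 \pi_{\blambda}(a)\,\xi_{\Bs}=\sum_{\Bu}r_{\Bu\Bs a}\,\xi_{\Bu}.
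\end{equation}
This equation does not involve $\bT$.
\end{proof}

Suppose now that $q\in\F$ is a primitive $e$th root of unity. The \emph{Jucys--Murphy
elements} of $\B$ are
\[
 \JM_k=\sum_{\bi\in\II^n}q^{i_k}(1-y_k)e(\bi),\qquad k=1,\dots,n.
\]
This is the formula by which the isomorphism of \cite{BK} expresses the Jucys--Murphy
elements of the cyclotomic Hecke algebra, so these are the elements considered in
\cite{LRH}.

\begin{theorem}[Lobos and Ryom-Hansen]\label{JMthm}
The $\JM_k$ form a family of JM-elements for $\Basis$ in the sense of Mathas \cite{Ma},
with contents $c_{\bT}(k)=q^{\res(\bT(k))}$. That is, they commute, they are fixed by
$\ast$, and for $\Bs,\bT\in\std(\blambda)$ there are scalars $r_{\Bv}\in\F$ such that
\[
 m_{\Bs\bT}\JM_k\equiv c_{\bT}(k)\,m_{\Bs\bT}
 +\sum_{\Bv\in\std(\blambda),\ \Bv\rhd\bT}r_{\Bv}\,m_{\Bs\Bv}\mod \B(\rhd\blambda).
\]
\end{theorem}
\begin{proof}
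The first two properties are clear from the formula for $\JM_k$. By Lemmas
\ref{matrices} a) and \ref{rankone} b), the $\Bv$-coordinate of
$(\pi_{\blambda}(y_k)-z_{\bT(k)})\xi_{\bT}$ is zero unless $\Bv\rhd\bT$. By triangularity,
this vector is a linear combination of the $\xi_{\Bv}$ with $\Bv\rhd\bT$. So
\eqref{structure} gives
\[
 y_k\,m_{\bT\Bs}\equiv z_{\bT(k)}\,m_{\bT\Bs}
 +\sum_{\Bv\rhd\bT}r_{\Bv\bT y_k}\,m_{\Bv\Bs}\mod \BO(\rhd\blambda),
\]
with coefficients in $\OO$. In $\B$ we have $z_{\bT(k)}=0$. We also have
$\JM_km_{\bT\Bs}=c_{\bT}(k)(1-y_k)m_{\bT\Bs}$, because
$m_{\bT\Bs}=e(\bi^{\bT})m_{\bT\Bs}$. Substituting and applying $\ast$ proves the Theorem.
\end{proof}

\end{document}
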